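# Algebraic transport at arbitrary disorder in the particle-hole symmetric t–V chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Tomasi, Trapin, Heyl and Bera found numerical evidence of algebraic propagation in a strongly disordered fermionic chain with particle-hole symmetry. We prove power-law lower bounds in their model at every disorder strength. For any interaction $V\neq0$, two particles remain within a distance of order $\log^3t$, while the time-averaged mean-square displacement of their center of mass grows at least as $t^{1/3-o(1)}$. The exponent improves to $1/2$ for almost every $V$, and to $1$ at strong interactions. In the latter regime we also construct half-filled states in which the transferred charge and the entanglement entropy grow from zero to a power of $t$. The chain has no logarithmic light cone for any $V\ne0$. The transport is caused by an exactly extended pair state and does not require the Dyson singularity.

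## I. Introduction

How strongly disorder localizes a particle depends on the symmetries that it respects. A random potential localizes all states of a chain exponentially. Random hopping preserves chiral symmetry, and the density of states and the localization length then diverge at zero energy [2]. Wave packets nevertheless spread only logarithmically [3].

With interactions, localization can survive as many-body localization (MBL) [4]. A complete set of quasi-local integrals of motion implies a logarithmic light cone [5], which limits the entanglement growth of any initial state to a logarithm [6]. The charge that can cross a bond is then expected to be bounded [7]. For random potentials, localization has been proved for a fixed number of particles at strong disorder [8], and in fixed energy intervals of the XXZ chain [9]. For two particles, the known effect of interactions is a longer but finite localization length [10].

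The particle-hole (PH) symmetric case is less well understood. Its excited states were argued to form a localized spin glass [11], and two-particle dynamics was simulated in Ref. [12]. De Tomasi et al. [1] observed algebraic entanglement growth at strong interactions, together with slow charge spreading. For two particles they found a bound pair moving subdiffusively, which they attributed to resonances through states near the Dyson singularity. Their evidence is numerical and perturbative. To our knowledge, no power-law bound has been proved for this model.

In this work we prove such bounds for the pair at every nonzero interaction, and for charge and entanglement at half filling at strong interactions. We also find two corrections to the picture of Ref. [1]. The Dyson singularity is not needed, and at strong interactions the pair is at least diffusive.

Our starting point is a pair operator known from quantum scars in models with density-assisted hopping [13], a spinless analog of Yang's η operator [14]. Transport generated by isolated extended states is familiar in one-body problems [15], where it is proved with transfer matrices. Here the extended state can lie among the states of two unbound particles, so other methods are needed.

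Section II defines the model and Sec. III states the results. Section IV treats two particles at general $V$, and Sec. V treats strong interactions and the many-body problem.

## II. Model and methods

We study the Hamiltonian of Ref. [1],
$$
\mathcal H=\sum_x J_x(c_x^\dagger c_{x+1}+\text{h.c.})+V\sum_x\left(n_x-\tfrac12\right)\left(n_{x+1}-\tfrac12\right).\tag{1}
$$
Here $J_x=e^{\mu_x}$, and the $\mu_x$ are independent and uniform on $[-W,W]$, with $W>0$. We set $J_\pm=e^{\pm W}$ and call the hopping term $H_0$.

At fixed particle number, $\mathcal H$ differs from $H=H_0+V\sum_xn_xn_{x+1}$ by a constant and, on an open chain, by fields on the end sites. We use $H$ on the infinite chain unless stated otherwise. The disorder average is $\mathbb E$. Constants $c,C>0$ may depend on $W$, $V$ and fixed exponents, but not on time or system size.

The current across a bond is bounded by $J_+(n_x+n_{x+1})$, so $\sum_xe^x\langle n_x\rangle$ grows at most exponentially. If initially no particle lies to the right of $x_0$, then
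$$
\langle n_x(t)\rangle\le Ce^{Ct-(x-x_0)},\tag{2}
$$
and similarly to the left.

**Two-particle sector:** We use the basis $|x,y\rangle=c_x^\dagger c_y^\dagger|0\rangle$ with $x<y$. The separation is $r=y-x$ and the center of mass is $X=(x+y-1)/2$. Let $P$ project on $r=1$, and set
$$
Q=1-P,\qquad B=QH_0P,\qquad K=QH_0Q .
$$
Then $H-V=H_0-VQ$ and $\|H_0\|\le4J_+$.

We write the amplitude of a vector $\varphi$ on $|x,x+1\rangle$ as $a_x=(-1)^xJ_xu_x$. The amplitude of $Ba$ on $|x,x+2\rangle$ is
$$
J_{x+1}a_x+J_xa_{x+1}=-w_x(\nabla u)_x,\qquad w_x=(-1)^xJ_xJ_{x+1},\tag{3}
$$
where $(\nabla u)_x=u_{x+1}-u_x$. If $QH_0\varphi=\lambda Q\varphi$ with $|\lambda|\le C$, then $Ba=(\lambda-K)Q\varphi$, and hence
$$
c\|\nabla u\|\le\|Ba\|\le C\|Q\varphi\|.\tag{4}
$$

**Observables:** As in Ref. [1], we start from $\psi_0=|0,1\rangle$ and let $\psi(t)=e^{-iHt}\psi_0$. The moments
$$
M_p^+(t)=\langle\psi(t),|X|^p\psi(t)\rangle,\qquad M_p^-(t)=\langle\psi(t),r^p\psi(t)\rangle
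$$
play the roles of $\sigma_\pm^2$ of that work when $p=2$. With $G(z)=(H-z)^{-1}$, Plancherel's theorem gives the time average
$$
\langle M_p^+\rangle_T\equiv\frac2T\int_0^\infty e^{-2t/T}M_p^+(t)\,dt=\frac1{\pi T}\int\big\||X|^{p/2}G(E+i/T)\psi_0\big\|^2dE.\tag{5}
$$

## III. Analytical results

### A. Spectral and eigenstate properties

**Extended pair state:** By Eq. (3), a constant $u$ is annihilated by the hopping. Therefore, for any bonds,
$$
\Psi=\sum_x(-1)^xJ_x|x,x+1\rangle\qquad\text{satisfies}\qquad H\Psi=V\Psi .\tag{6}
$$
This state is created by the pair operator of Tamura and Katsura [13]. In terms of single-particle modes it reads $\Psi=\frac12\sum_k\epsilon_k\hat\eta_{-k}^\dagger\hat\eta_k^\dagger|0\rangle$. It thus belongs to the zero-energy subspace singled out in Ref. [1], but the modes at the Dyson singularity enter with vanishing weight.

**Finite-size saturation:** Reference [1] reports $\sigma_+^2(\infty)\sim L$. Equation (6) gives the corresponding lower bound.

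**Proposition.** *Let $V\ne0$, and consider $H$ on an open chain of $L$ sites centered at the initial pair. Almost surely, the infinite-time average of $M_2^+$ is at least $cL$ for large $L$.*

*Proof.* We first show that the eigenvalue $V$ is simple. If $V>4J_+$, the equation $(H-V)\varphi=0$ gives $B^\dagger(V-K)^{-1}Ba=0$. Hence $Ba=0$ and $\varphi\propto\Psi$. The determinant of $H_0-VQ$ on $\Psi^\perp$ is therefore a nonzero polynomial in $V$.

Rescaling all bonds is equivalent to rescaling $V$. So, at fixed $V\neq0$, each ray of bond configurations contains finitely many degenerate points, and these have probability zero.

The infinite-time average is a sum of nonnegative contributions from the eigenspaces. That of $\Psi$ is $J_0^2\langle\Psi,X^2\Psi\rangle/\|\Psi\|^4\ge cL$. ∎

### B. Out-of-equilibrium dynamics

**Entanglement and charge:** Our many-body result concerns the model (1) on an open chain at half filling.

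**Theorem 1.** *Let $|V|>4e^W$ and $0<\alpha<1/14$. Let $n$ be the largest even integer not exceeding $t^\alpha$. With probability tending to one as $t\to\infty$, the following holds for all even $L\ge Ct$.*

*There is a state with $L/2$ particles which is a product across the central bond and has a definite charge in each half, such that after time $t$:*

1. *the right half contains exactly $n$ additional particles, with quantum probability $1-o(1)$;*
2. *the half-chain entanglement entropy satisfies $\mathcal S(t)\ge(1-o(1))\,n\log2$.*

The state depends on $t$ and on the sample. The theorem thus bounds the charge and entanglement that the dynamics is able to transport, the worst-case viewpoint taken in Refs. [6, 7].

**Spreading of a pair:** For the fixed initial state $\psi_0$ we can treat all interactions.

**Theorem 2.** *Let $p>1$, and let $T$ be large.*

*(a) For every $V$, $\mathbb E M_p^-(t)\le C\log^{3p}(2+t)$. For $V=0$ the same bound holds for $\mathbb EM_p^+(t)$.*

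*(b) For every $V\ne0$,*
$$
\mathbb E\langle M_p^+\rangle_T\ge c\,(T^{1/3}/\log T)^{p-1},
$$
*and almost surely $\langle M_p^+\rangle_T\ge T^{(p-1)/3-o(1)}$.*

*(c) For every fixed sequence $J_x\in[J_-,J_+]$ and Lebesgue-almost every $V$,*
$$
\langle M_p^+\rangle_T\ge T^{(p-1)/2-o(1)}.
$$

*(d) For $|V|>4e^W$,*
$$
\mathbb E\langle M_p^+\rangle_T\ge c\,T^{(2p-1)/3}.
$$

Parts (a) and (b) include the parameters $V=2$, $W=2.25$ of Ref. [1]. They show that the pair stays together and that its algebraic motion is induced by the interaction. Part (c) includes dimerized random chains with a gap at zero energy, which have no Dyson singularity. Part (d) with $p=2$ excludes subdiffusion at strong interactions.

**Light cone:** Theorem 2 also constrains the full many-body evolution.

**Corollary.** *For any $W>0$ and $V\ne0$, there are no constants $C,c,a,\theta>0$ such that*
$$
\mathbb E\big\|[n_x(t),c_0^\dagger c_1^\dagger]\big\|\le C(1+t)^ae^{-c|x|^\theta}\quad\text{for all }x\text{ and }t\ge0.
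$$

*Proof.* Since $n_x(t)|0\rangle=0$, the occupation $\langle\psi(t),n_x\psi(t)\rangle$ is bounded both by one and by the norm of this commutator. Also $|X|^p\le C(1+\sum_x|x|^pn_x)$. The assumed bound would make $\mathbb EM_p^+$ polylogarithmic, contradicting Theorem 2(b). ∎

The model is therefore never fully localized in the sense of Ref. [5].

## IV. Two interacting particles with bond disorder

### A. From spectral weight to transport

Set $\eta=1/T$ and define
$$
\nu(T)=\Big\langle\psi_0,\frac{\eta^2}{(H-V)^2+\eta^2}\psi_0\Big\rangle=\eta\operatorname{Im}\langle\psi_0,G(V+i\eta)\psi_0\rangle .
$$
This is a nonincreasing function of $T$. We show that in every sample
$$
1+\langle M_p^+\rangle_T\ge c\,\nu(T)^{1-p}.\tag{7}
$$
A related use of an alternating sum of amplitudes, for two particles in a Stark potential, appears in Ref. [16].

By Eqs. (2) and (6), $\langle\Psi,\psi(t)\rangle=J_0e^{-iVt}$. Let $z=V+E+i\eta$ with $|E|\le\eta$, and let $\varphi=G(z)\psi_0$. A Laplace transform gives $\langle\Psi,\varphi\rangle=J_0/(V-z)$, so $\sum_x|a_x|\ge cT$. The spectral theorem gives $\|\varphi\|^2\le3\nu T^2$.

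Split the sum at $|x|=\ell\ge1$ and apply the Cauchy–Schwarz inequality to each part:
$$
cT\le3T\sqrt{\ell\nu}+C\ell^{(1-p)/2}\big\||X|^{p/2}\varphi\big\| .
$$
Taking $\ell$ to be a small multiple of $1/\nu$ yields $\||X|^{p/2}\varphi\|^2\ge cT^2\nu^{1-p}$. Integration over $|E|\le\eta$ in Eq. (5) proves Eq. (7). If this choice gives $\ell<1$, then $\nu\ge c$ and Eq. (7) is trivial.

**Proof of Theorem 2(c):** We average over $V$ with a Cauchy weight, as in the Lloyd model [17]. The function
$$
F(V)=\langle\psi_0,(H_0-VQ-i\eta)^{-1}\psi_0\rangle
$$
is bounded and analytic for $\operatorname{Im}V\ge0$. Its average with weight $1/[\pi(1+V^2)]$ is therefore $F(i)$.

Let $\varphi=(H_0-iQ-i\eta)^{-1}\psi_0$, so that $F(i)=a_0$. Taking the imaginary part of $\langle\varphi,\psi_0\rangle$ gives $\eta\|\varphi\|^2+\|Q\varphi\|^2\le|a_0|$. By Eq. (4),
$$
|u_0|^2\le2\|u\|\|\nabla u\|\le\eta^{-1/2}\big(\eta\|u\|^2+\|\nabla u\|^2\big)\le C\eta^{-1/2}|u_0| .
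$$
The average of $\nu(T)$ is thus at most $CT^{-1/2}$. It follows that $\sum_{i\ge1}i^{-2}2^{i/2}\nu(2^i)$ is finite for almost every $V$. By monotonicity, $\nu(T)=O(T^{-1/2}\log^2T)$ for those $V$, and Eq. (7) applies. ∎

### B. The pair stays together

We need a one-body estimate that is uniform through the Dyson singularity. Its proof uses the spectral-gap approach to transfer matrices of Ref. [18].

**Lemma 1.** *The single-particle hopping matrix $h$ satisfies*
$$
\mathbb E|\langle x|e^{-iht}|0\rangle|\le C(2+t)^4e^{-c|x|/\log^2(2+t)} .
$$

*Proof.* At a complex energy $0<|z|\le C$, the vector $(\phi_x,J_{x-1}\phi_{x-1})$ is propagated by
$$
\mathsf T_x=\mathsf D_{\mu_x}\mathsf S,\qquad \mathsf D_\mu=\begin{pmatrix}e^{-\mu}&0\\0&e^{\mu}\end{pmatrix},\qquad \mathsf S=\begin{pmatrix}z&-1\\1&0\end{pmatrix}.
$$
As Möbius maps, $\mathsf D_\mu\zeta=e^{-2\mu}\zeta$ and $\mathsf S\zeta=z-1/\zeta$. They act unitarily on $L^2(\mathbb C)$ through $U(g)f=|(g^{-1})'|\,f\circ g^{-1}$.

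Take the unit vector $f_0\propto(1+|\zeta|^2)^{-1}$. Then $\langle f_0,U(g)f_0\rangle$ is the average of $|g^{-1}v|^{-2}$ over unit $v\in\mathbb C^2$, which is at least $\|g\|^{-2}$. By independence,
$$
\mathbb E\|\mathsf T_n\cdots\mathsf T_1\|^{-2}\le\|(\Delta U(\mathsf S))^n\|,\qquad\Delta=\mathbb E\,U(\mathsf D_{\mu_0}).\tag{8}
$$

*Spectral gap.* Writing $U(\mathsf D_\mu)=e^{i\mu\mathcal L}$, we have $\Delta=\sin(W\mathcal L)/(W\mathcal L)$, so $1-\Delta^2\ge c\min(1,\mathcal L^2)$. Hence $\|f\|^2-\|\Delta f\|^2\le\delta^2$ implies
$$
\|\Delta f-f\|\le C\delta,\qquad\|U(\mathsf D_\mu)f-f\|\le C\delta(1+|\mu|).\tag{9}
$$
Take a unit vector $f_1$ and set $f_{i+1}=U(\mathsf S)\Delta f_i$. Suppose that $\|\Delta f_3\|^2\ge1-\delta^2$, with $\delta\le1/2$. Then Eq. (9) holds for $f_1$, $f_2$ and $f_3$.

Let $\mathsf D$ be the dilation $\zeta\mapsto2\zeta$. Since $f_{i+1}=U(\mathsf S)f_i+O(\delta)$, each of $\mathsf D$, $\mathsf{SDS}^{-1}$ and $\mathsf S^{-1}\mathsf{DS}$ moves $f_2$ by $O(\delta)$ in norm. Direct computation gives
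$$
\mathsf D(\mathsf{SDS}^{-1}):\ \zeta\mapsto\zeta+z,\qquad(\mathsf S^{-1}\mathsf{DS})\mathsf D:\ \zeta^{-1}\mapsto\zeta^{-1}-z .
$$
Conjugating by dilations turns these into translations of length 2 in $\zeta$ and in $\zeta^{-1}$. By Eq. (9), they move $f_2$ by at most $C\delta\beta$, where $\beta=\log(2+1/|z|)$.

One of the discs $|\zeta|<1$ and $|\zeta^{-1}|<1$ carries at least half the mass of $|f_2|^2$. That disc and its forward and backward translates are disjoint. Therefore
$$
3\left(\tfrac12\|f_2\|^2-C\delta\beta\right)\le\|f_2\|^2,
$$
which forces $\delta\ge c/\beta$. Thus $\|(\Delta U(\mathsf S))^3\|\le1-c/\beta^2$, and Eq. (8) is bounded by $Ce^{-cn/\beta^2}$.

*Dynamics.* Let $z$ be at distance at least $\eta=1/(2+t)$ from $[-2J_+,2J_+]$. Let $g_n$ be the resolvent of $h$ restricted to $[1,n]$. On this interval every solution obeys
$$
\phi_y=-J_0\phi_0\,g_n(y,1)-J_n\phi_{n+1}\,g_n(y,n).
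$$
Taking $y=1$ and $y=n$, and using $\|g_n\|\le1/\eta$, gives $\|\mathsf T_n\cdots\mathsf T_1\|\le C\eta^{-2}/|g_n(1,n)|$. Two applications of the resolvent identity give
$$
|\langle0|(h-z)^{-1}|n+1\rangle|\le C\eta^{-2}|g_n(1,n)| .
$$
The mean of this matrix element is therefore at most $C\eta^{-4}e^{-cn/\log^2(2+t)}$. The lemma follows from Cauchy's formula on the rectangle with corners $\pm(2J_++1)\pm i\eta$, where $|e^{-izt}|\le e$. ∎

**Proof of Theorem 2(a):** For $V=0$, the bounds follow by summing Lemma 1. For general $V$ we use
$$
\psi(t)=e^{-iH_0t}\psi_0-iV\int_0^te^{-iH_0(t-s)}P\psi(s)\,ds .
$$
Every free evolution here starts from adjacent sites. To reach $r>R$, one particle must be about $R/2$ or more away from those sites, and Lemma 1 controls this event.

By Eq. (2), the amplitudes of $P\psi(s)$ for $s\le t$ have deterministic bounds whose sum is at most $C(2+t)$. By stationarity of the disorder,
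$$
\mathbb E\|\mathbf 1_{r>R}\,\psi(t)\|\le C(2+t)^7e^{-cR/\log^2(2+t)}.\tag{10}
$$
Summing this tail over $R\ge C\log^3(2+t)$ proves the claim. ∎

### C. Every nonzero interaction

**Proof of Theorem 2(b):** We confine the pair to a strip and then bound the density of states near $V$.

*Restriction to a strip.* Let $H^R$ be the restriction of $H$ to $r\le R$, and let $\nu^R$ be the corresponding spectral weight. The resolvent identity gives
$$
|\nu-\nu^R|\le C\|\mathbf 1_{r>R}\,G(V+i\eta)\psi_0\|\le C\int_0^\infty e^{-t/T}\|\mathbf 1_{r>R}\,\psi(t)\|\,dt .
$$
Choose $R$ to be a large multiple of $\log^3T$. Using Eq. (10) for $t\le T^2$ and the trivial bound afterwards, we get $\mathbb E|\nu-\nu^R|\le1/T$.

*Weighted Wegner estimate.* We adapt the standard argument [19]. Restrict $H^R$ to $L$ sites and call the resulting matrix $\hat H$. Let $0\le f\le1$ be smooth, equal to one within $\epsilon$ of $V$ and zero beyond $2\epsilon$. Let $\hat F'=f$. Since $\sum_i\partial_{\mu_i}\hat H=(\hat H-V)+VQ$,
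$$
V\operatorname{Tr}f(\hat H)Q=\sum_i\partial_{\mu_i}\operatorname{Tr}\hat F(\hat H)-\operatorname{Tr}f(\hat H)(\hat H-V).
$$
The last term is at most $2\epsilon RL$ in modulus, because the dimension is at most $RL$.

Changing one bond is a perturbation of rank at most $4R$. By eigenvalue interlacing, it changes $\operatorname{Tr}\hat F(\hat H)$ by at most $16\epsilon R$. Integrating the $i$th derivative over the uniform variable $\mu_i$ therefore gives, for $V\neq0$,
$$
\mathbb E\operatorname{Tr}f(\hat H)Q\le C\epsilon RL.\tag{11}
$$

*Counting states.* Let $\Pi$ project on the eigenvalues of $\hat H$ within $\epsilon$ of $V$, and let $A=B^\dagger B+Q$. Applying Eq. (4) to each eigenvector gives $\operatorname{Tr}\Pi A\le C\operatorname{Tr}\Pi Q$.

By Eq. (3) and min–max comparison with the Neumann Laplacian, $A$ has at most $1+CL\sqrt\theta$ eigenvalues below $\theta\le1$. Since $1\le\mathbf 1_{A<\theta}+A/\theta$, Eq. (11) gives
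$$
\mathbb E\operatorname{Tr}\Pi\le1+CL\sqrt\theta+C\epsilon RL/\theta .
$$
With $\theta=(\epsilon R)^{2/3}$ we obtain $\mathbb E\operatorname{Tr}P\Pi\le1+CL(\epsilon R)^{1/3}$. This also holds trivially when $\epsilon R>1$.

For continuous $g$, the quantity $L^{-1}\mathbb E\operatorname{Tr}Pg(\hat H)$ converges to $\mathbb E\langle\psi_0,g(H^R)\psi_0\rangle$. This follows for polynomials from locality and stationarity, and then in general by uniform approximation. Writing the Lorentzian as a superposition of energy windows gives
$$
\mathbb E\nu^R\le C\int_0^\infty(\epsilon R)^{1/3}\frac{2\eta^2\epsilon\,d\epsilon}{(\epsilon^2+\eta^2)^2}\le C(\eta R)^{1/3}.
$$
Thus $\mathbb E\nu(T)\le CT^{-1/3}\log T$. Equation (7) and Jensen's inequality give the averaged bound. The dyadic argument used for part (c) gives the almost sure bound. ∎

## V. Strong interactions: from one pair to many

The transformation $c_x\to(-1)^xc_x$, combined with complex conjugation, maps the dynamics at $V$ to that at $-V$. It preserves occupation probabilities and entanglement. We may therefore take $V>4J_+$.

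### A. Exact equations for the pair

Let $K'$ be the restriction of $H_0$ to $r\ge3$, and let $B'$ be the hopping from $r=2$ to $r=3$. Let $z=V+\omega$ with $\omega$ small. Given sequences $u$ and $j$, define the vector $\varphi[u,j]$ by the components

- $(-1)^xJ_xu_x$ on $|x,x+1\rangle$,
- $-j_x/w_x$ on $|x,x+2\rangle$,
- $-(z-K')^{-1}B'w^{-1}j$ on $r\ge3$.

By Eq. (3), $(H-z)\varphi[u,j]$ vanishes on $r\ge3$, and its components on $r=1$ and $r=2$ are
$$
\frac{(-1)^x}{J_x}(\nabla^\dagger j-\omega mu)_x\qquad\text{and}\qquad w_x(\rho^zj-\nabla u)_x .\tag{12}
$$
Here $m_x=J_x^2$, $(\nabla^\dagger j)_x=j_{x-1}-j_x$, and
$$
\rho^z=w^{-1}\big(z-B'^\dagger(z-K')^{-1}B'\big)w^{-1}.
$$

Since $\|K'\|\le4J_+<V$, the Neumann series for $(z-K')^{-1}$ converges geometrically. Its terms are sums over finite walks. Thus $|\rho^z(x,y)|\le Ce^{-2\gamma|x-y|}$ for some $\gamma>0$. With $\rho=\rho^V$, the difference $\rho^z-\rho$ obeys the same bound with an extra factor $|\omega|$. Changing $J_y$ alters the row sum $\rho_x=\sum_{x'}\rho(x,x')$ by at most $Ce^{-c|x-y|}$.

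The operator $w\rho w$ is the inverse of the $r=2$ block of $(V-K)^{-1}$, so $\rho\ge c$. Testing this inequality on long intervals shows that $\bar\rho=\mathbb E\rho_x>0$. We set $\bar m=\mathbb Em_x$ and $\kappa=1/(\bar m\bar\rho)$.

Now consider the system
$$
\nabla u=\rho^zj,\qquad\nabla^\dagger j=\omega mu+\sigma J_0\delta_0,\qquad\omega=\kappa q^2+i\eta,\tag{13}
$$
where $q>0$ is small, $0\le\eta\le q^3$ and $\sigma\in\{0,1\}$. Set $v_x=(u_x,\bar\rho j_x/q)$ and $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The next lemma shows that solutions resemble plane waves up to distances of order $q^{-2}$.

**Lemma 2.** *There is a constant $c_0>0$ with the following property. For $1\le\ell\le q^{-2}$ there is a random variable $\Xi(q,\ell)\ge0$ with $\mathbb E\,\Xi^2\le Cq^2\ell$ such that, if $\Xi\le c_0$, every solution of Eq. (13) with $\sup_xe^{-\gamma|x|}|v_x|<\infty$ satisfies*
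$$
|v_x-e^{qx\Omega}v_0|\le C\,\Xi\,|v_0|+C\sigma,\qquad0\le x\le\ell .
$$
*For $\sigma=0$, such a solution exists for every $v_0$.*

*Proof.* Equation (13) has the form $\nabla v=q\mathcal Av+f$. The source $f$ is supported at $x=-1$, and $|f|\le C\sigma/q$. The kernel obeys $|\mathcal A(x,y)|\le Ce^{-2\gamma|x-y|}$ and
$$
\sum_y\mathcal A(x,y)=A_x+O(q),\qquad A_x=\begin{pmatrix}0&\rho_x/\bar\rho\\-m_{x+1}/\bar m&0\end{pmatrix},\qquad\mathbb EA_x=\Omega .
$$
Summing the equation from the origin gives a contraction in the norm $\sup_xe^{-\gamma|x|}|v_x|$. This proves existence.

Let $Z_x=\sup_ye^{-\gamma|x-y|}|v_y|$. For $x\ge0$, summing between $x$ and $y$ gives
$$
|v_y-v_x|\le Cq\,e^{\gamma|x-y|}Z_x+|f|\,\mathbf 1_{y<0}.
$$
Hence $Z_x\le2|v_x|+2|f|e^{-\gamma x}$. Inserting these bounds into the equation makes it local:
$$
v_{x+1}=(1+qA_x)v_x+O\big(q^2|v_x|+\sigma e^{-\gamma x}\big).
$$

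We next use Gordin's martingale decomposition [20]. Let $\mathbb E_x$ denote conditioning on the bonds up to $x$, and define
$$
\xi_x=\sum_y(\mathbb E_x-\mathbb E_{x-1})A_y .
$$
Each summand is $O(e^{-c|x-y|})$, and summing over $x$ instead of $y$ gives $A_y-\Omega$. So the $\xi_x$ are bounded martingale differences, and
$$
\Gamma_x=\sum_{0\le y<x}(A_y-\Omega-\xi_y)\tag{14}
$$
is uniformly bounded. The vector $\tilde v_x=e^{-qx\Omega}(1-q\Gamma_x)v_x$ then obeys
$$
\tilde v_{x+1}=(1+q\tilde\xi_x)\tilde v_x+O\big(q^2|\tilde v_x|+\sigma e^{-\gamma x}\big),\qquad\tilde\xi_x=e^{-qx\Omega}\xi_xe^{qx\Omega}.
$$

The product $\Theta_x=(1+q\tilde\xi_{x-1})\cdots(1+q\tilde\xi_0)$ is a matrix martingale. Orthogonality of its increments gives $\mathbb E\|\Theta_x-1\|^2\le Cq^2x$ for $x\le q^{-2}$. By Doob's inequality,
$$
\Xi=q\sqrt\ell+\max_{x\le\ell}\|\Theta_x-1\|
$$
has the stated second moment.

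For small $\Xi$, the matrices $\Theta_x^{\pm1}$ are bounded by 2. Variation of constants bounds the accumulated error by $Cq^2\ell\max_x|\tilde v_x|+C\sigma$. This first gives $\max_x|\tilde v_x|\le C(|v_0|+\sigma)$, and then the claim. ∎

The proof applies unchanged when $\rho^z$ is replaced by $\rho$. It also applies, with uniform constants, when the Neumann series is truncated at a large order and $\bar\rho$ is defined accordingly.

**Proof of Theorem 2(d):** Take $\eta=1/T$ and $q\in[T^{-1/3},2T^{-1/3}]$. By Eq. (12), $G(z)\psi_0=\varphi[u,j]$, where $(u,j)$ solves Eq. (13) with $\sigma=1$.

At the origin, $j_{-1}-j_0=\omega m_0u_0+J_0$. So at least one of the vectors $(u_0,\bar\rho j_0/q)$ and $(u_0,\bar\rho j_{-1}/q)$ has norm at least $c/q$. Their norms have the same law, by reflection about the initial bond. Hence $|v_0|\ge c/q$ with probability at least $1/2$.

Let $\ell$ be a small multiple of $q^{-2}$. By Lemma 2, with probability at least $1/4$ we have both $|v_0|\ge c/q$ and $|v_x-e^{qx\Omega}v_0|\le|v_0|/10$ on $[0,\ell]$. The rotation completes many periods on $[\ell/2,\ell]$, so the mean of $|u_x|^2$ there is at least $c|v_0|^2$. Therefore
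$$
\mathbb E\big\||X|^{p/2}G(z)\psi_0\big\|^2\ge c\,\ell^{p+1}q^{-2}\ge c\,T^{(2p+4)/3}.
$$
The energy window has width of order $T^{-2/3}$, and Eq. (5) gives the result. ∎

### B. Proof of Theorem 1

We send a train of pairs across the central bond. The pairs move at a common velocity and never meet.

**Scales:** Use the kernel $\rho$ and the vectors $\varphi[u,j]$ at $z=V$, with the Neumann series truncated at order $\lceil\log^2t\rceil$. Both then have range $O(\log^2t)$. The truncation adds to Eq. (12) a component on $r\ge3$ of norm $O(e^{-c\log^2t}\|j\|)$, which is negligible below.

We choose the packet width $b$, the spacing $d$ and the momentum $k$ as
$$
b=\sqrt t,\qquad d=\Lambda b,\qquad k=\frac{nd}{2\kappa t},\qquad\text{with }\Lambda=t^\epsilon .
$$
Set $\ell=\lceil5nd\rceil$ and $\delta=\Lambda k\sqrt\ell$. Since $\alpha<1/14$, we can fix $\epsilon>0$ so that
$$
n^2\delta\sqrt\Lambda\le Cn^{7/2}\Lambda^3t^{-1/4}\longrightarrow0.\tag{15}
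$$
These choices also give $1/d\le1/b\ll k$ and $k^2d\le\delta$.

Define the harmonic coordinate $Y_x=\sum_{0\le y<x}\rho_y/\bar\rho$, as in homogenization theory. With probability $1-o(1)$,
$$
b\int_{|q-k|\le1/b}\Xi(q,\ell)\,dq\le\delta,\qquad\max_{0\le x\le\ell}|Y_x-x|\le d/100.\tag{16}
$$
The first bound follows from Markov's inequality. The second follows from Eq. (14) and Doob's inequality, since $\ell\ll d^2$. We fix a sample satisfying Eq. (16).

**Wave packets:** Let $(u^q,j^q)$ be the solution of Lemma 2 with $\sigma=\eta=0$ and $v_0=(1,i)$. Replace it by zero if $\Xi>c_0$. In either case $v^q_x$ is bounded on $[0,\ell]$ and differs there from $e^{iqx}(1,i)$ by at most $C\Xi$.

For $l=1,\dots,2n$, define the centers $x_l(s)=(l+1)d+2\kappa ks$. Each advances by $nd$ in time $t$. With a smooth bump $g\ge0$ supported in $[-1,1]$, set
$$
(u,j)(s)=\sqrt b\int g\big(b(q-k)\big)\,e^{-iqx_l(0)-i\kappa q^2s}\,(u^q,j^q)\,dq .
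$$
These fields solve $\nabla u=\rho j$ and $\nabla^\dagger j=im\,\partial_su$ exactly. The plane-wave part of $u_x$ has modulus
$$
b^{-1/2}\left|\int g(y)\,e^{iy(x-x_l(s))/b-i\kappa y^2s/b^2}dy\right| .
$$
For $s\le t=b^2$, the integral decays faster than any power of $|x-x_l(s)|/b$. The same holds for $j/k$. The remainders are $O(\delta b^{-1/2})$, by Eq. (16). Hence, on $[0,\ell]$,
$$
|u|+|j|/k\le Cb^{-1/2},\qquad|\partial_su|+|\partial_sj|/k\le Ck^2b^{-1/2},\tag{17}
$$
and away from the center
$$
|u|+|j|/k\le C\delta b^{-1/2}\qquad\text{for }|x-x_l(s)|\ge d/20.\tag{18}
$$

**Removing the tails:** Let $\chi$ be smooth, equal to one on $[-1/8,1/8]$ and zero outside $[-1/4,1/4]$. For $x\in[0,\ell]$, define
$$
\chi_x=\chi\Big(\frac{Y_x-x_l(s)}d\Big),\qquad\chi'_x=\frac1d\,\chi'\Big(\frac{Y_x-x_l(s)}d\Big),
$$
and set both to zero elsewhere. The harmonic coordinate ensures that
$$
\chi_{x+1}-\chi_x=\chi'_x\rho_x/\bar\rho+O(d^{-2}).
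$$
We also have $|\chi_y-\chi_x|+d|\chi'_y-\chi'_x|\le C|x-y|/d$ and $|\partial_s\chi_x|+d|\partial_s\chi'_x|\le Ck/d$.

Define the cut-off fields and an error scale by
$$
\tilde u_x=\chi_xu_x,\qquad\tilde j_x=\chi_xj_x+\chi'_xu_x/\bar\rho,\qquad e_0=(k/d)\,\delta\,b^{-1/2}.
$$
Equation (18) applies wherever the cutoff varies, and there $|\nabla u|=|\rho j|\le Ck\delta b^{-1/2}$. The product rule therefore gives
$$
\begin{aligned}
(\nabla\tilde u)_x&=\chi_x(\nabla u)_x+\chi'_x\rho_xu_x/\bar\rho+O(e_0),\\
(\rho\tilde j)_x&=\chi_x(\rho j)_x+\chi'_x\rho_xu_x/\bar\rho+O(e_0),\\
(\nabla^\dagger\tilde j-im\,\partial_s\tilde u)_x&=\chi_x(\nabla^\dagger j-im\,\partial_su)_x+O(e_0).
\end{aligned}
$$
The terms containing $\chi'$ cancel in $\rho\tilde j-\nabla\tilde u$, so both field equations hold up to $O(e_0)$. Equation (17) also gives $|\partial_s\tilde j|\le Ck^3b^{-1/2}\le Ce_0$.

Let $\varphi_l(s)=\varphi[\tilde u,\tilde j]$. Both particles lie within $d/3$ of $x_l(s)$. The plane-wave part shows that $\|\varphi_l(0)\|\ge c$, and we normalize this vector. The errors occupy $O(d)$ sites, so Eq. (12) yields
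$$
\int_0^t\|(H-V-i\partial_s)\varphi_l(s)\|\,ds\le Ct\,e_0\sqrt d\le Cn\delta\sqrt\Lambda\equiv e_1 .\tag{19}
$$
By Eq. (15), $ne_1\to0$. Duhamel's formula also gives $\big|\|\varphi_l(s)\|-1\big|\le e_1$.

**The many-body state:** Let $O_l^\dagger(s)$ create $\varphi_l(s)$, and let $\mathcal D=\binom n{n/2}$. Define
$$
\Phi(s)=\mathcal D^{-1/2}\sum_{\substack{I\subset\{1,\dots,n\}\\|I|=n/2}}\ \prod_{l\in I}O_l^\dagger(s)\,O_{l+n}^\dagger(s)\,|0\rangle .\tag{20}
$$
Different packets are separated by at least $d/3$ sites, so $H$ acts on each one separately. Thus $(H-nV-i\partial_s)\Phi$ is a sum of $2n$ terms, in each of which one packet is replaced by its residual. Within each term, different sets $I$ give orthogonal vectors. By Eq. (19) and Duhamel's formula,
$$
\big\|e^{-i(H-nV)t}\Phi(0)-\Phi(t)\big\|\le2ne_1(1+e_1)^n\longrightarrow0.\tag{21}
$$

By stationarity, we may choose the origin so that the central bond is the one nearest to $(2n+\frac32)d$. Initially all packets lie to its left. At time $t$, precisely those with $l>n$ lie to its right. Every term of Eq. (20) has therefore transferred $n/2$ pairs, that is, $n$ particles. Moreover, Eq. (20) is a Schmidt decomposition of $\Phi(t)$, with $\mathcal D$ coefficients equal to $\mathcal D^{-1/2}(1+o(1))$.

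**Half filling:** Place the remaining $L/2-2n$ particles in two filled blocks at the ends of the chain, each of length at most $L/4$. Remove the two bonds at distance $\lfloor L/8\rfloor$ from the center, and evolve each block in its own outer segment, including the end fields of $\mathcal H$. The packets remain within $\ell=o(t)$ of the center.

By Eq. (2), the removed terms act on this product state with norm at most $Ce^{(Ct-L/8)/2}$. For $L\ge Ct$ with $C$ large, they add only $o(1)$ to Eq. (21). The two outer factors change neither the transferred charge nor the Schmidt coefficients. This proves statement 1.

**Entropy:** Let $\lambda_1\ge\lambda_2\ge\dots$ be the Schmidt probabilities of the exact state at time $t$. Equation (21) and von Neumann's trace inequality give
$$
\mathcal D^{-1/2}\sum_{i\le\mathcal D}\sqrt{\lambda_i}\ge1-o(1).
$$
At most $\mathcal D/n$ of the $\lambda_i$ exceed $n/\mathcal D$. By the Cauchy–Schwarz inequality, they contribute at most $n^{-1/2}$ to the left side. The others contribute at most the square root of their total weight, which must therefore be $1-o(1)$. Hence
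$$
\mathcal S(t)\ge(1-o(1))\log(\mathcal D/n)=(1-o(1))\,n\log2 .
$$
This proves statement 2. ∎

## VI. Conclusion

We have proved that the PH symmetric t–V chain supports algebraic transport at every disorder strength. Any nonzero interaction turns the polylogarithmic spreading of two adjacent particles into a power law and rules out a logarithmic light cone. For $|V|>4e^W$ the pair is at least diffusive, and trains of pairs carry algebraic amounts of charge and entanglement at half filling. All these effects come from the long-wavelength modulations of the exact state (6).

Our transport estimates are lower bounds. We have not shown that the exponents are optimal, nor that the motion is subdiffusive for $|V|<4e^W$. The states of Theorem 1 are specially prepared and contain long empty regions. Whether typical product states or the infinite-temperature correlator follow asymptotic power laws, as the data of Ref. [1] suggest, remains open. Finally, Eq. (6) requires a uniform $V$, so PH symmetric chains with random interactions [11] may behave differently.

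## References

1. G. De Tomasi, D. Trapin, M. Heyl and S. Bera, arXiv:2001.04996.
2. F. J. Dyson, Phys. Rev. **92**, 1331 (1953).
3. P. L. Krapivsky and J. M. Luck, J. Stat. Mech. (2011) P02031.
4. D. A. Abanin, E. Altman, I. Bloch and M. Serbyn, Rev. Mod. Phys. **91**, 021001 (2019).
5. I. H. Kim, A. Chandran and D. A. Abanin, arXiv:1412.3073.
6. Y. Zeng et al., arXiv:2305.08334.
7. J. K. Jiang, F. M. Surace and O. I. Motrunich, arXiv:2604.18710.
8. M. Aizenman and S. Warzel, Commun. Math. Phys. **290**, 903 (2009); V. Chulaevsky and Y. Suhov, Math. Phys. Anal. Geom. **12**, 117 (2009).
9. A. Elgart and A. Klein, arXiv:2602.01441.
10. D. L. Shepelyansky, Phys. Rev. Lett. **73**, 2607 (1994); Y. Imry, Europhys. Lett. **30**, 405 (1995).
11. R. Vasseur, A. J. Friedman, S. A. Parameswaran and A. C. Potter, Phys. Rev. B **93**, 134207 (2016).
12. S. N. Evangelou and D. E. Katsanos, arXiv:cond-mat/0206089.
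13. K. Tamura and H. Katsura, arXiv:2207.06040; see also N. Shibata, N. Yoshioka and H. Katsura, Phys. Rev. Lett. **124**, 180604 (2020), and L. Gotta, L. Mazza, P. Simon and G. Roux, Phys. Rev. B **106**, 235147 (2022).
14. C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).
15. D. H. Dunlap, H.-L. Wu and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990); S. Jitomirskaya, H. Schulz-Baldes and G. Stolz, Commun. Math. Phys. **233**, 27 (2003); M. Drabkin, W. Kirsch and H. Schulz-Baldes, arXiv:1207.0295.
16. W. De Roeck, A. Hannani, A. Lerose and N. Vandenbosch, arXiv:2602.23352.
17. P. Lloyd, J. Phys. C **2**, 1717 (1969).
18. C. Shubin, R. Vakilian and T. Wolff, Geom. Funct. Anal. **8**, 932 (1998).
19. F. Wegner, Z. Phys. B **44**, 9 (1981); F. Klopp and S. Nakamura, J. Math. Phys. **44**, 4975 (2003).
20. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
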